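# A short proof of the central limit theorem for the SNR of diagonally loaded MVDR filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubio, Mestre and Hachem proved that the output signal-to-noise ratio of a diagonally loaded MVDR filter is asymptotically Gaussian when the training samples are correlated in space and time. We give a short, self-contained proof under the same hypotheses, with the same centering and variance. We add the samples one at a time while lowering a deterministic scalar shift, so that the resolvent is a martingale up to a negligible error. Its conditional covariances follow from the resolvent identity, and their sum telescopes. No result from random matrix theory is used.

## 1. The theorem

Let $X$ be an $M\times N$ matrix with independent standard complex Gaussian entries. Let $R$ and $T$ be deterministic positive definite matrices of sizes $M$ and $N$, let $s\in\mathbb C^M$ be a deterministic unit vector, and fix $\alpha>0$.

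**Assumption.** As $N\to\infty$, the ratio $M/N$ and the eigenvalues of $R$ and $T$ stay in a fixed compact subset of $(0,\infty)$.

These are hypotheses (As1)–(As3) of [1]. Nothing is assumed to converge. The letters $c,C$ denote positive constants that depend only on $\alpha$ and this compact set.

Up to an irrelevant scalar factor in $w$, the filter and its signal-to-noise ratio are
$$
w=\Big(\tfrac1N R^{1/2}XTX^*R^{1/2}+\alpha I\Big)^{-1}s,
\qquad
\mathsf{SNR}=\frac{|w^*s|^2}{w^*R_0w}.
$$
Here $R_0>0$ is the interference-plus-noise covariance. In *supervised* training $R=R_0$, and in *unsupervised* training $R=R_0+ss^*$. Put
$$
D=\alpha R^{-1},\quad u=R^{-1/2}s,\quad Q=\big(D+\tfrac1NXTX^*\big)^{-1},\quad a=u^*Qu,\quad b=u^*Q^2u.
$$
Then $w^*s=a$ and $w^*Rw=b$. With $\theta=a^2/b$, we therefore have
$$
\mathsf{SNR}=\theta\ \ \text{(supervised)},\qquad
\mathsf{SNR}=\frac{\theta}{1-\theta}\ \ \text{(unsupervised)}. \tag{1}
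$$

Let $(\delta,\tilde\delta)$ be the unique positive solution of
$$
\delta=\tfrac1N\operatorname{tr}E,\qquad \tilde\delta=\tfrac1N\operatorname{tr}\tilde E,
\qquad E=(D+\tilde\delta)^{-1},\qquad \tilde E=(T^{-1}+\delta)^{-1}.
$$
(After eliminating $\delta$, the system reads $1=\frac1N\operatorname{tr}(\tilde\delta T^{-1}+\tilde\delta\delta)^{-1}$. The right side decreases strictly from $\infty$ to $0$ as a function of $\tilde\delta$, which gives existence and uniqueness.) Define
$$
m_j=u^*E^ju,\qquad \gamma_j=\tfrac1N\operatorname{tr}E^j,\qquad \tilde\gamma_j=\tfrac1N\operatorname{tr}\tilde E^j,
$$
and write $\gamma=\gamma_2$, $\tilde\gamma=\tilde\gamma_2$ and $\rho=1-\gamma\tilde\gamma$. The centerings are
$$
\bar a=m_1,\qquad \bar b=m_2/\rho,\qquad \bar\theta=\bar a^2/\bar b.
$$
The variances are expressed through
$$
\mu=\tilde\gamma^2\gamma_3-\gamma\tilde\gamma_3,\qquad
\nu=\tilde\gamma^2\gamma_4+\gamma^2\tilde\gamma_4+\frac2\rho\big(\tilde\gamma^3\gamma_3^2-2\gamma\tilde\gamma\gamma_3\tilde\gamma_3+\gamma^3\tilde\gamma_3^2\big),
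$$
$$
\mathcal V=\nu+4\mu\Big(\frac{m_3}{m_2}-\frac{m_2}{m_1}\Big)
+4\tilde\gamma\rho\Big(\frac{m_2^2}{m_1^2}-\frac{2m_3}{m_1}+\frac{m_4}{2m_2}+\frac{m_3^2}{2m_2^2}\Big).
$$

**Theorem A** (Theorems 1 and 2 of [1]). *Let $\sigma^2=(m_1^2/m_2)^2\,\mathcal V$. Then $c\le\sigma^2\le C$. In supervised training,*
$$
\frac{\sqrt N}{\sigma}\big(\mathsf{SNR}-\bar\theta\big)\Rightarrow\mathcal N(0,1).
$$
*In unsupervised training,*
$$
\frac{\sqrt N\,(1-\bar\theta)^2}{\sigma}\Big(\mathsf{SNR}-\frac{\bar\theta}{1-\bar\theta}\Big)\Rightarrow\mathcal N(0,1).
$$

As in [1], this follows from a joint limit theorem for $(a,b)$. Let $\Sigma$ be the symmetric $2\times2$ matrix with entries
$$
\Sigma_{11}=\frac{\tilde\gamma m_2^2}{\rho},\qquad
\Sigma_{12}=\frac{2\tilde\gamma m_2m_3}{\rho^2}+\frac{\mu m_2^2}{\rho^3},\qquad
\Sigma_{22}=\frac{2\tilde\gamma(m_3^2+m_2m_4)}{\rho^3}+\frac{4\mu m_2m_3+\nu m_2^2}{\rho^4}.
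$$

**Theorem B** (Theorem 3 of [1]). *We have $cI\le\Sigma\le CI$. For deterministic unit vectors $\lambda=\lambda(N)\in\mathbb R^2$, put*
$$
\xi=\sqrt N\,\big(\lambda_1(a-\bar a)+\lambda_2(b-\bar b)\big).
$$
*Then, uniformly for $\omega$ in bounded subsets of $\mathbb R$,*
$$
\mathbb E e^{i\omega\xi}=e^{-\omega^2\lambda^{\mathsf T}\Sigma\lambda/2}+O(N^{-1/2}).
$$
*In particular $\xi/\sqrt{\lambda^{\mathsf T}\Sigma\lambda}\Rightarrow\mathcal N(0,1)$. By scaling, this convergence holds for all nonzero $\lambda(N)$.*

## 2. Previous work and what is new

The only proof of these theorems that I know is the original one [1], which follows the Gaussian method of [2]. It uses:

- moment bounds for the norm of a Gaussian matrix;
- Poincaré–Nash variance bounds for two families of functionals;
- seven expectation formulas involving $Q,\dots,Q^4$, obtained by integration by parts;
- a second round of integration by parts, giving a differential equation for the characteristic function.

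Central limit theorems for bilinear forms of resolvents in related models appear in [3–6]. They do not directly give Theorem A, because $b$ has the population matrix $R$ between two resolvents of the sample covariance matrix. For $T=I$, Stark and Dörnemann [7] recently gave first-order approximations, with rates, for such two-resolvent expressions.

**What is new here is the proof.** A single estimate, the Lemma in Section 4, replaces the machinery listed above. The only probabilistic inputs are the moments of a Gaussian quadratic form up to order four. The matrix $\Sigma$ is obtained by differentiating one scalar function.

Several of the ideas have precedents. Adding rank-one terms successively and following characteristics goes back to Marchenko and Pastur [8]. Cheng and Montanari [9] prove concentration bounds for ridge regression by moving a regularization parameter adaptively, so that the resolvent is nearly a martingale. A continuous-time counterpart is in [10]. Martingales combined with Cauchy integrals on two disjoint contours are familiar from Bai and Silverstein [11]. The last inequality in (3) below is taken from [1] and is reproved.

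We use a deterministic, explicit path and apply it to the fluctuations. Its advantage over the Doob martingale used in [11] is that the conditional covariance involves two resolvents of *the same matrix*. The resolvent identity therefore computes it, and no separate two-resolvent analysis is needed.

## 3. Setup

By unitary invariance of $X$, we may assume $T=\operatorname{diag}(t_1,\dots,t_N)$. Let $x_k$ be the columns of $X$, and let $\mathbb E_k$ denote conditional expectation given $x_1,\dots,x_k$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For random variables, $\|\cdot\|_2$ and $\|\cdot\|_4$ are the $L^2$ and $L^4$ norms, and $O_2(\eta)$ denotes a variable with $L^2$ norm at most $C\eta$.

### Quadratic forms

For a standard complex Gaussian vector $x$ and deterministic matrices $A,B$, we have $\mathbb E\,x^*Ax=\operatorname{tr}A$ and
$$
\mathbb E\big[(x^*Ax-\operatorname{tr}A)(x^*Bx-\operatorname{tr}B)\big]=\operatorname{tr}AB,
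\qquad
\|x^*Ax-\operatorname{tr}A\|_4\le C\|A\|_F. \tag{2}
$$
Indeed, for Hermitian $A$, diagonalization writes $x^*Ax-\operatorname{tr}A$ as a weighted sum of independent centered exponential variables. Its variance is $\|A\|_F^2$ and its fourth moment is at most $9\|A\|_F^4$. Polarization and linearity give the general case.

### Deterministic bounds

Since $E\le D^{-1}$ and $\tilde E\le T$, we have $\delta,\tilde\delta\le C$. Hence the eigenvalues of $E$ and $\tilde E$ lie in $[c,C]$. So do $\delta$, $\tilde\delta$, and $m_j,\gamma_j,\tilde\gamma_j$ for $j\le4$. Moreover,
$$
\tilde\delta E\le I,\qquad \delta\tilde E=I-T^{-1}\tilde E\le(1-c)I.
$$
Thus $\tilde\delta\gamma\le\delta$, $\ \delta\tilde\gamma\le(1-c)\tilde\delta$ and $\delta\tilde\gamma_3\le(1-c)\tilde\gamma$. Cauchy–Schwarz gives $\gamma^2\le\delta\gamma_3$. Together these yield
$$
c\le\rho\le1-c,\qquad
\kappa:=\tilde\gamma\gamma_3-\gamma^2\tilde\gamma_3\ \ge\ \gamma_3(\tilde\gamma-\delta\tilde\gamma_3)\ \ge\ c. \tag{3}
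$$

### The path

For complex $p$ with $\operatorname{Re}p>0$, define
$$
E(p)=(D+p)^{-1},\quad g(p)=\tfrac1N\operatorname{tr}E(p),\quad
e_k(p)=\frac{t_k}{1+t_kg(p)},\quad z_k(p)=p-\frac1N\sum_{j\le k}e_j(p).
$$
We have $\|E(p)\|\le C$ and $\operatorname{Re}g(p)>0$, so $|e_k(p)|\le t_k$. For two such points $p,q$, put
$$
m=u^*E(p)E(q)u,\qquad \Gamma=\tfrac1N\operatorname{tr}E(p)E(q),\qquad
\tilde\Gamma_k=\frac1N\sum_{j\le k}e_j(p)e_j(q).
$$
The resolvent identity $E(q)-E(p)=(p-q)E(p)E(q)$ gives
$$
e_k(p)-e_k(q)=(p-q)\,\Gamma\, e_k(p)e_k(q),\qquad
z_k(p)-z_k(q)=(p-q)(1-\Gamma\tilde\Gamma_k). \tag{4}
$$
In particular, all these functions are $C$-Lipschitz.

At $p=q=\tilde\delta$ we have $z_k\ge z_N=0$ and $1-\Gamma\tilde\Gamma_k\ge\rho$. We can therefore fix a radius $r\in(0,\tilde\delta)$, independent of $N$, such that for $p,q$ in the disc $U=\{p:|p-\tilde\delta|\le r\}$,
$$
D+\operatorname{Re}z_k(p)\ge cI,\qquad |1-\Gamma\tilde\Gamma_k|\ge c\qquad(0\le k\le N). \tag{5}
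$$
All estimates below are uniform in $p,q\in U$ and in the time index.

With $W_k=\frac1N\sum_{j\le k}t_jx_jx_j^*$, set
$$
Q_k(p)=\big(D+W_k+z_k(p)\big)^{-1},\qquad G_k(p)=\big(D+W_{k-1}+z_k(p)\big)^{-1}.
$$
These matrices are normal. By (5), they are holomorphic near $U$, their norms are at most $C$, and their eigenvalues have positive real part. The matrix $G_k$ depends only on $x_1,\dots,x_{k-1}$. The endpoints of the path are
$$
Q_0(p)=E(p),\qquad Q_N(\tilde\delta)=Q.
$$
Step $k$ first lowers the shift by $e_k/N$, taking $Q_{k-1}$ to $G_k$. It then adds one sample, taking $G_k$ to $Q_k$. We now show that the two changes nearly cancel in conditional mean.

## 4. The resolvent is almost a martingale

**Lemma.** *Let $\Theta$ be $I/N$ or $uu^*$, and define*
$$
A_k=G_k\Theta G_k,\qquad Y_k=e_k\,(\operatorname{tr}A_k-x_k^*A_kx_k).
$$
*Then $\mathbb E_{k-1}Y_k=0$, and for $0\le n\le N$,*
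$$
\operatorname{tr}\Theta(Q_n-Q_0)=\frac1N\sum_{k\le n}Y_k+O_2(N^{-1}),
\qquad
\Big\|\sum_{k\le n}Y_k\Big\|_2\le C\sqrt N\,\|\Theta\|_F. \tag{6}
$$

*Proof.* The $Y_k$ are martingale differences, hence orthogonal, so the second bound follows from (2). For the first, note that $\Theta$ and $A_k$ have trace norm at most $C$.

The resolvent identity and the Sherman–Morrison formula give
$$
G_k-Q_{k-1}=\frac{e_k}NG_kQ_{k-1}=\frac{e_k}NG_k^2+O(N^{-2}),
$$
$$
Q_k-G_k=-\frac{\beta_k}NG_kx_kx_k^*G_k,\qquad \beta_k=\frac{t_k}{1+t_kx_k^*G_kx_k/N}.
$$
The error is in operator norm, and $|\beta_k|\le t_k$ because $\operatorname{Re}x_k^*G_kx_k\ge0$. Adding the two identities,
$$
\operatorname{tr}\Theta(Q_k-Q_{k-1})=\frac{Y_k+Z_k}N+O(N^{-2}),\qquad Z_k=(e_k-\beta_k)\,x_k^*A_kx_k. \tag{7}
$$

To bound $Z_k$, put
$$
\varepsilon_k=\tfrac1N\operatorname{tr}G_k-g,\qquad \Delta_k=\tfrac1Nx_k^*G_kx_k-g.
$$
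Then $|\varepsilon_k|\le C$. Since $\beta_k^{-1}-e_k^{-1}=\Delta_k$,
$$
e_k-\beta_k=e_k\beta_k\Delta_k=e_k^2\Delta_k-e_k^2\beta_k\Delta_k^2. \tag{8}
$$
Conditionally on $x_1,\dots,x_{k-1}$, (2) bounds the $L^4$ norm of $\Delta_k$ by $|\varepsilon_k|+CN^{-1/2}$ and that of $x_k^*A_kx_k$ by $C$. It also gives
$$
\mathbb E_{k-1}\big[\Delta_k\,x_k^*A_kx_k\big]=\varepsilon_k\operatorname{tr}A_k+\tfrac1N\operatorname{tr}G_kA_k.
$$
Using Cauchy–Schwarz, the two expressions in (8) therefore yield, respectively,
$$
\mathbb E_{k-1}|Z_k|^2\le C\big(|\varepsilon_k|^2+N^{-1}\big),\qquad
|\mathbb E_{k-1}Z_k|\le C\big(|\varepsilon_k|+N^{-1}\big).
$$
Let $S_n=1+\sum_{k\le n}\|\varepsilon_k\|_2$. The variables $Z_k-\mathbb E_{k-1}Z_k$ are orthogonal, so
$$
\Big\|\sum_{k\le n}Z_k\Big\|_2\le\sum_{k\le n}\|\mathbb E_{k-1}Z_k\|_2+\Big(\sum_{k\le n}\|Z_k\|_2^2\Big)^{1/2}\le CS_n.
$$
Summing (7) now gives
$$
\operatorname{tr}\Theta(Q_n-Q_0)=\frac1N\sum_{k\le n}Y_k+O_2(S_n/N). \tag{9}
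$$

It remains to bound $S_n$, which does not depend on $\Theta$. Take $\Theta=I/N$ and $n<N$. The left side of (9) is then $\varepsilon_{n+1}+O(N^{-1})$, and $\|\sum_{k\le n}Y_k\|_2\le C$. Hence $\|\varepsilon_{n+1}\|_2\le CS_n/N$, that is,
$$
S_{n+1}\le(1+C/N)\,S_n.
$$
Since $S_0=1$, we get $S_N\le e^C$. $\square$

## 5. Proof of Theorem B

From now on $\Theta=uu^*$.

### Step 1. The conditional covariances telescope

By (6) and $\|G_k-Q_{k-1}\|\le C/N$,
$$
u^*G_k(p)u=u^*E(p)u+O_2(N^{-1/2}).
$$
The matrices $G_k(p)$ and $G_k(q)$ are resolvents of the same matrix $D+W_{k-1}$. For $|p-q|\ge r/2$, the resolvent identity, (4) and (5) give
$$
u^*G_k(p)G_k(q)u=\frac{u^*\big(G_k(q)-G_k(p)\big)u}{(p-q)(1-\Gamma\tilde\Gamma_k)}
=\frac{m}{1-\Gamma\tilde\Gamma_k}+O_2(N^{-1/2}).
$$
The left side and the main term are bounded, so we may square this estimate. By (2), and because the two resolvents commute,
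$$
\begin{aligned}
\frac1N\,\mathbb E_{k-1}\big[Y_k(p)Y_k(q)\big]
&=\frac{e_k(p)e_k(q)}N\,\big(u^*G_k(p)G_k(q)u\big)^2\\
&=\frac{m^2\,(\tilde\Gamma_k-\tilde\Gamma_{k-1})}{(1-\Gamma\tilde\Gamma_k)(1-\Gamma\tilde\Gamma_{k-1})}+O_2(N^{-3/2}).
\end{aligned}
$$
In the second line we used $\tilde\Gamma_k-\tilde\Gamma_{k-1}=e_k(p)e_k(q)/N=O(N^{-1})$. Thus, for $|p-q|\ge r/2$,
$$
\frac1N\,\mathbb E_{k-1}\big[Y_k(p)Y_k(q)\big]=K_k-K_{k-1}+O_2(N^{-3/2}),
\qquad K_k(p,q)=\frac{m^2\,\tilde\Gamma_k}{1-\Gamma\tilde\Gamma_k}. \tag{10}
$$
Each $K_k$ is holomorphic near $U\times U$, and $K_0=0$. Write $K=K_N$.

### Step 2. Asymptotic normality

Let $F(p)=u^*(Q_N(p)-Q_0(p))u$. We have $z_N(\tilde\delta)=0$, and (4) gives $z_N'(\tilde\delta)=\rho$. Therefore
$$
F(\tilde\delta)=a-\bar a,\qquad F'(\tilde\delta)=-\rho b+m_2=-\rho\,(b-\bar b).
$$
So $\xi=\sqrt N\,LF$, where
$$
Lf=\lambda_1f(\tilde\delta)-\frac{\lambda_2}{\rho}f'(\tilde\delta).
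$$
By Cauchy's formula, $L$ acts on functions holomorphic near $U$ as integration against a measure of total variation at most $C$. This measure can be placed on the circle of radius $r$ about $\tilde\delta$, or on the circle of radius $r/2$. By Minkowski's inequality, $L$ preserves uniform $L^2$ and $L^4$ bounds.

Put $y_k=N^{-1/2}LY_k$. These are martingale differences. They are real, because $Y_k(p)$ is real for real $p$. By (6) and (2),
$$
\xi=\sum_{k\le N}y_k+O_2(N^{-1/2}),\qquad \|y_k\|_4\le CN^{-1/2}.
$$
Apply $L$ to (10) in $p$ on the larger circle and in $q$ on the smaller one. This gives
$$
\mathbb E_{k-1}y_k^2=v_k+O_2(N^{-3/2}),\qquad v_k=L_pL_q(K_k-K_{k-1}).
$$
The $v_k$ are real, deterministic and $O(N^{-1})$, and their sum is $L_pL_qK$.

Let $\varphi_k=\mathbb E\exp\big(i\omega\sum_{j\le k}y_j\big)$. Condition on $x_1,\dots,x_{k-1}$ and expand $e^{i\omega y_k}$ to second order. Uniformly for bounded $\omega$,
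$$
\varphi_k=\Big(1-\frac{\omega^2v_k}2\Big)\varphi_{k-1}+O(N^{-3/2})=e^{-\omega^2v_k/2}\varphi_{k-1}+O(N^{-3/2}).
$$
Iterating from $\varphi_0=1$, and using $\sum_k|v_k|\le C$, we obtain
$$
\mathbb Ee^{i\omega\xi}=\exp\big(-\tfrac12\omega^2L_pL_qK\big)+O(N^{-1/2}). \tag{11}
$$

### Step 3. The variance formula

Write $\tilde\Gamma=\tilde\Gamma_N$, $P=\Gamma\tilde\Gamma$ and $h=\tilde\Gamma/(1-P)$, so that $K=m^2h$. Subscripts $p,q$ on functions denote partial derivatives, which we evaluate at $p=q=\tilde\delta$. At that point $E'=-E^2$ and, by (4), $e_k'=\gamma e_k^2$. This gives the first four rows of the following table.

| $f$ | value | $f_p=f_q$ | $f_{pq}$ |
|---|---|---|---|
| $m$ | $m_2$ | $-m_3$ | $m_4$ |
| $\Gamma$ | $\gamma$ | $-\gamma_3$ | $\gamma_4$ |
| $\tilde\Gamma$ | $\tilde\gamma$ | $\gamma\tilde\gamma_3$ | $\gamma^2\tilde\gamma_4$ |
| $m^2$ | $m_2^2$ | $-2m_2m_3$ | $2(m_3^2+m_2m_4)$ |
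| $h$ | $\tilde\gamma/\rho$ | $-\mu/\rho^2$ | $\nu/\rho^2$ |

For the last row, use the identity $h_p=(\tilde\Gamma_p+\tilde\Gamma^2\Gamma_p)/(1-P)^2$. Since $P_p=P_q=-\kappa$, differentiating it in $q$ gives
$$
\rho^2h_{pq}=\gamma^2\tilde\gamma_4+\tilde\gamma^2\gamma_4-2\gamma\tilde\gamma\gamma_3\tilde\gamma_3+\frac{2\mu\kappa}\rho.
$$
This equals $\nu$, because $\mu\kappa=\tilde\gamma^3\gamma_3^2+\gamma^3\tilde\gamma_3^2-(2-\rho)\gamma\tilde\gamma\gamma_3\tilde\gamma_3$.

The product rule applied to the last two rows now gives
$$
K=\Sigma_{11},\qquad -K_p/\rho=\Sigma_{12},\qquad K_{pq}/\rho^2=\Sigma_{22}.
$$
Hence $L_pL_qK=\lambda^{\mathsf T}\Sigma\lambda$, and (11) is the asserted estimate.

### Step 4. Nondegeneracy

The entries of $\Sigma$ are bounded and $\Sigma_{11}=K\ge c$. It therefore suffices to bound
$$
\det\Sigma=\rho^{-2}K^2\,(\log K)_{pq}
$$
from below. For $f=m,\Gamma,\tilde\Gamma$, the table and Cauchy–Schwarz give $ff_{pq}\ge f_p^2$, that is, $(\log f)_{pq}\ge0$. Consequently $(\log P)_{pq}\ge0$, and so $P_{pq}\ge0$. Since $\log K=2\log m+\log\tilde\Gamma-\log(1-P)$, (3) gives
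$$
(\log K)_{pq}\ \ge\ \frac{P_{pq}}\rho+\frac{P_p^2}{\rho^2}\ \ge\ \kappa^2\ \ge\ c.
$$
Thus $cI\le\Sigma\le CI$.

Finally, apply (11) at the bounded argument $\omega/\sqrt{\lambda^{\mathsf T}\Sigma\lambda}$. Lévy's continuity theorem completes the proof. $\square$

## 6. Proof of Theorem A

The point $(\bar a,\bar b)$ stays in a compact subset of $(0,\infty)^2$, and Theorem B gives $(a-\bar a,\,b-\bar b)=O_{\mathbb P}(N^{-1/2})$. By Taylor's formula,
$$
\theta-\bar\theta=\lambda_1(a-\bar a)+\lambda_2(b-\bar b)+O_{\mathbb P}(N^{-1}),
\qquad
\lambda=\Big(\frac{2\rho m_1}{m_2},\ -\frac{\rho^2m_1^2}{m_2^2}\Big).
$$
Substituting the entries of $\Sigma$,
$$
\frac{\lambda^{\mathsf T}\Sigma\lambda}{(m_1^2/m_2)^2}
=\frac{4\tilde\gamma\rho\, m_2^2}{m_1^2}
-\frac{8\tilde\gamma\rho\, m_3+4\mu m_2}{m_1}
+\frac{2\tilde\gamma\rho\,(m_3^2+m_2m_4)}{m_2^2}+\frac{4\mu m_3}{m_2}+\nu
=\mathcal V.
$$
So $\lambda^{\mathsf T}\Sigma\lambda=\sigma^2$, and this lies in $[c,C]$ because $c\le\|\lambda\|\le C$. Theorem B and Slutsky's lemma give $\sqrt N(\theta-\bar\theta)/\sigma\Rightarrow\mathcal N(0,1)$. By (1), this proves the supervised case.

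In the unsupervised case $R\ge ss^*$, so $\|u\|\le1$. Cauchy–Schwarz then gives $m_1^2\le m_2$, and hence $\bar\theta\le\rho\le1-c$. Therefore
$$
\frac\theta{1-\theta}-\frac{\bar\theta}{1-\bar\theta}=\frac{\theta-\bar\theta}{(1-\bar\theta)^2}+O_{\mathbb P}(N^{-1}).
$$
The unsupervised case follows from (1) and the limit theorem for $\theta$. $\square$

**Remark.** Once $T$ is diagonal, the proof uses only the independence of the columns, $\mathbb E\,x_kx_k^*=I$, and (2). For diagonal $T$, both theorems therefore hold for non-Gaussian columns with these properties. For real Gaussian $X$ and real $R,T,s$, the matrices $G_k$ and $A_k$ are symmetric, and the covariance in (2) becomes $2\operatorname{tr}AB$. The same proof then gives both theorems with $\Sigma$ and $\mathcal V$ doubled.
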